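\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\vol}{\operatorname{vol}}

\title[Square-root cancellation via an energy estimate]
{Square-root cancellation in three hyperbolic counting problems
via one energy estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Voskou recently bounded the error in counting a lattice orbit near a
closed geodesic, a totally geodesic plane or a cusp by the square root
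of the main term times logarithms, for almost all base points. We give
a single short proof of the three bounds, with the same hypotheses and
the same logarithms. An average of the counting function over a short
range of radii nearly solves the wave equation, and the energy
inequality turns a trivial packing bound into a mean-square bound for
increments of the error. Dyadic subdivision finishes the proof. No
spectral expansion, local Weyl law, bound for periods or uniform
estimate for an integral transform is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma\subset\mathrm{PSL}_2(\mathbb R)$ be a cofinite Fuchsian
group, and write $\rho$ for hyperbolic distance. The classical
hyperbolic lattice counting problem asks for the size of
\[
N(X;z,w):=\#\{\gamma\in\Gamma\mid 2\cosh\rho(\gamma z,w)\le X\}.
\]
Selberg showed that the Laplace eigenvalues below $1/4$ account for
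this number up to an error $O(X^{2/3})$ (see
\cite[Theorem 12.1]{Iwa}). The expected exponent is $1/2+\epsilon$,
and Chatzakos--Dimakis \cite{CD} reached it for cocompact $\Gamma$,
fixed $w$ and almost every $z$. Voskou \cite{Vos} then obtained such
bounds in three related problems. The purpose of this paper is to give
a simpler proof of those three bounds, which we now state.

In dimension $n\in\{2,3\}$ we put $\kappa=(n-1)/2$. Throughout,
$(u_j)_j$ is a maximal orthonormal family of real eigenfunctions of
$-\Delta$ in $L^2(\Gamma\backslash\HH^n)$ with \emph{small} eigenvalues
\[
\lambda_j=s_j(2\kappa-s_j)<\kappa^2,\qquad \kappa<s_j\le2\kappa.
\]
All sums over $j$ are therefore finite. We abbreviate
\[
\cL(X):=(\log X)^{3/2}(\log\log X)^{1/2}\log\log\log X.
\]

\subsection{The point-geodesic problem}
Let $\Gamma$ be a cofinite Fuchsian group and let
$l=H\backslash\tilde l$ be a primitive oriented closed geodesic, where
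$H\subset\Gamma$ is the stabiliser of the oriented line
$\tilde l\subset\HH^2$. Set
\[
N(X;z,l):=\#\{\gamma\in H\backslash\Gamma\mid
\cosh\rho(\gamma z,\tilde l)\le X\},
\qquad \hat u_j:=\int_l u_j\,ds.
\]
At every point $z$, this count is known with error $O(X^{2/3})$, by
work of Good \cite{Good}; see also Huber \cite{Hub} and
Chatzakos--Petridis \cite{CP}.

\begin{theorem}[{Voskou \cite[Theorem 2]{Vos}}]\label{geodesic}
For almost every $z\in\Gamma\backslash\HH^2$, as $X\to\infty$,
\[
N(X;z,l)=\sum_j A(s_j)\hat u_ju_j(z)X^{s_j}
+O_{\Gamma,z,l}\bigl(X^{1/2}\cL(X)\bigr),
\]
where $A(s)=2\sqrt\pi\,\Gamma(s-\frac12)\big/\bigl(s\,\Gamma(s/2)^2\bigr)$.
\end{theorem}

\subsection{The point-hyperplane problem}
Now let $\Gamma\subset\mathrm{PSL}_2(\mathbb C)$ be discrete and
cocompact. Take a totally geodesic plane $\cP\subset\HH^3$ whose
stabiliser $H\subset\Gamma$ has a quotient $H\backslash\cP$ of finite
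area. Let $\hat u_j$ be the integral of $u_j$ over $H\backslash\cP$,
and set
\[
N(X;p,\cP):=\#\{\gamma\in H\backslash\Gamma\mid
\cosh\rho(\gamma p,\cP)\le X\}.
\]
Here the error at every point is $O(X^{3/2})$, by Laaksonen \cite{Laa}.

\begin{theorem}[{Voskou \cite[Theorem 3]{Vos}}]\label{plane}
For almost every $p\in\Gamma\backslash\HH^3$, as $X\to\infty$,
\[
N(X;p,\cP)=\sum_j\frac{2^{s_j-1}}{s_j}\hat u_ju_j(p)X^{s_j}
+O_{\Gamma,\cP,p}\bigl(X\cL(X)\bigr).
\]
\end{theorem}

\subsection{The point-cusp problem}
Finally, let $\fa$ be a cusp of a cofinite Fuchsian group $\Gamma$,
with stabiliser $\Gamma_\fa$ and scaling matrix $\sigma_\fa$. Thus
$\sigma_\fa^{-1}\Gamma_\fa\sigma_\fa$ is generated by $z\mapsto z+1$.
Set
\[
N(X;z,\fa):=\#\{\gamma\in\Gamma_\fa\backslash\Gamma\mid
\im(\sigma_\fa^{-1}\gamma z)\ge X^{-1}\},
\]
and let $\cP_\fa$ be the set of poles in $(1/2,1)$ of the Eisenstein
series
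$\cE_\fa(z,s)=\sum_{\gamma\in\Gamma_\fa\backslash\Gamma}
\im(\sigma_\fa^{-1}\gamma z)^s$.
The bound $O(X^{2/3})$ at every point is again due to Good
\cite{Good}. Voskou derives the next result from an argument of Yu
\cite{Yu}; see also \cite{KY}.

\begin{theorem}[{\cite[Theorem 5]{Vos}}]\label{cusp}
For almost every $z\in\Gamma\backslash\HH^2$, as $X\to\infty$,
\[
N(X;z,\fa)=\frac{X}{\vol(\Gamma\backslash\HH^2)}
+\sum_{\beta\in\cP_\fa}\frac{X^\beta}{\beta}
\operatorname*{Res}_{s=\beta}\cE_\fa(z,s)
+O_{\Gamma,z,\fa}\bigl(X^{1/2}\cL(X)\bigr).
\]
\end{theorem}

\begin{remark}
The paper \cite{Vos} also contains a second-moment formula and an
$\Omega$-result (its Theorems 4 and 6). They play no part in the upper
bounds, and we do not revisit them.
\end{remark}

\subsection{Structure}
Section \ref{secmax} proves one general theorem, which contains the
error bound in all three problems. Sections \ref{sectwo} and
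\ref{secthree} check its geometric hypotheses and evaluate the main
terms, in $\HH^2$ and $\HH^3$ respectively.

\section{Maximal estimates}\label{secmax}

The proofs of Theorems \ref{geodesic} and \ref{plane} in \cite{Vos}
follow the method of \cite{CD}. A smoothed count is expanded
spectrally, and a Sobolev inequality is applied to each dyadic block
of the spectrum. This takes uniform estimates for the relevant
transforms and their derivatives, mean-square bounds for periods, the
local Weyl law, and a parallel treatment of the continuous spectrum.
Theorem \ref{cusp} is proved there in another way: increments of the
error are bounded in $L^2$ by Parseval's formula for Eisenstein series
and unitarity of the scattering matrix, and the range of the counting
parameter is then subdivided dyadically.

We keep only this last step. It is the argument of Rademacher
\cite{Rad} and Menshov \cite{Men}, used for lattice points by Schmidt
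\cite{Sch} and for cusps in \cite{Yu,Vos}. The increments will be
bounded, in all three problems at once, by the energy inequality for
the wave equation. The use of the automorphic wave equation for
counting, and of its energy form, which is nonnegative once the small
eigenfunctions are removed, comes from Lax--Phillips
\cite{LP76,LP82}. What we have not found in the literature is the
observation that this inequality and a packing bound already give
Proposition \ref{increment} below.

Let $\Gamma$ be a cofinite Fuchsian group if $n=2$, and a cocompact
discrete subgroup of $\mathrm{PSL}_2(\mathbb C)$ if $n=3$. Write
$\cX=\Gamma\backslash\HH^n$, let $\mu$ be the hyperbolic measure, and
let $\|\cdot\|$ be the norm of the real space $L^2(\cX,\mu)$. We use
two standard facts (for noncompact $\cX$, see
\cite[\S4.1 and Theorems 4.7, 7.3]{Iwa}).
\begin{itemize}
\item The operator $-\Delta$ is self-adjoint and nonnegative. Its
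domain contains each smooth automorphic $v$ with $v$ and $\Delta v$
bounded, and $\langle-\Delta v,v\rangle=\|\nabla v\|^2$ for such $v$.
\item Its spectrum in $[0,\kappa^2)$ consists of finitely many
eigenvalues, each of finite multiplicity.
\end{itemize}
Let $\Pi$ be the orthogonal projection onto the orthogonal complement
of the $u_j$. Then $\Pi$ commutes with $\Delta$, and
$L:=-\Delta-\kappa^2$ is nonnegative on the range of $\Pi$.

Let $C$ be a nonempty proper closed subset of $\HH^n$, invariant under
a subgroup $H\subset\Gamma$, and put $\tau(z)=\rho(z,C)$. In the three
problems, $C$ will be a line, a plane and a horoball. We assume the
following.
\begin{itemize}
\item[(C1)] The quotient $H\backslash\partial C$ is compact, and the
sets $\gamma^{-1}C$, for $\gamma\in H\backslash\Gamma$, have pairwise
disjoint (possibly empty) interiors.
\item[(C2)] For $r\ge1$ and $0<h\le1$, we have
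$\mu(H\backslash\{r<\tau\le r+h\})\ll he^{2\kappa r}$.
\item[(C3)] Outside $C$, the function $\tau$ is smooth and
$|\nabla\tau|=1$. Where $\tau\ge1$, it satisfies
$\Delta\tau=2\kappa+O(e^{-2\tau})$.
\end{itemize}
For $r\ge0$, define
\begin{align*}
N_r(z)&:=\#\{\gamma\in H\backslash\Gamma\mid\tau(\gamma z)\le r\},
&\psi_j(r)&:=\langle N_r,u_j\rangle,\\
M_r(z)&:=\sum_j\psi_j(r)u_j(z),
&S_r(z)&:=e^{-\kappa r}\bigl(N_r(z)-M_r(z)\bigr).
\end{align*}
Lemma \ref{packing} shows that $N_r$ is bounded, so these definitions
make sense, and $S_r=e^{-\kappa r}\Pi N_r$. Implied constants may
depend on $\Gamma$, $H$ and $C$.

\begin{theorem}\label{general}
Assume \textup{(C1)--(C3)}. If $g\colon[1,\infty)\to(0,\infty)$ is
nondecreasing and $\sum_{k\ge1}k^2/g(k)^2<\infty$, then almost every
$z\in\cX$ satisfies
\[
N_r(z)=M_r(z)+O_{z,g}\bigl(e^{\kappa r}g(r)\bigr)\qquad(r\ge1).
\]
\end{theorem}

We always apply this with $g(r)=r^{3/2}(\log r)^{1/2}\log\log r$ for
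$r\ge4$, extended as a constant to $[1,4]$. The series converges, and
for large $X\asymp e^r$ the error is $O_z(X^\kappa\cL(X))$.

\subsection{Increments}
We start from the bounds that volume alone provides.

\begin{lemma}\label{packing}
Uniformly for $z\in\cX$, $r\ge1$ and $0<h\le1$, we have
\[
N_r(z)\ll e^{2\kappa r},\qquad
\|N_{r+h}-N_r\|\ll h^{1/2}e^{2\kappa r}.
\]
\end{lemma}

\begin{proof}
Fix $o\in\HH^n$ and $\epsilon>0$ such that the balls
$B(\gamma o,\epsilon)$, $\gamma\in\Gamma$, are pairwise disjoint. By
(C1), there is a $b>0$ with $\partial C\subset H\cdot B(o,b)$, and at
most one coset sends $z$ into the interior of $C$. Every other coset
counted by $N_r(z)$ sends $z$ to within distance $r$ of $\partial C$,
so it has a representative $\gamma$ with
$\rho(z,\gamma^{-1}o)\le r+b$. The corresponding balls
$B(\gamma^{-1}o,\epsilon)$ lie in $B(z,r+b+\epsilon)$, which has
volume $O(e^{2\kappa r})$. This gives the first bound. Unfolding and
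(C2) now give
\[
\|N_{r+h}-N_r\|^2
\le\sup_zN_{r+h}(z)\int_\cX(N_{r+h}-N_r)\,d\mu
\ll he^{4\kappa r}.\qedhere
\]
\end{proof}

The next proposition says that applying $\Pi$ improves $e^{2\kappa r}$
to $e^{\kappa r}$ in the second bound. The idea is that
$S_{r+h}-S_r$ is the velocity at time $r$ of $\int_r^{r+h}S_t\,dt$,
which nearly solves the wave equation. Its norm is thus controlled by
the energy at time $1$, where Lemma \ref{packing} loses only a
constant.

\begin{proposition}\label{increment}
Uniformly for $r\ge1$ and $0<h\le1$, we have
\[
\|S_{r+h}-S_r\|\ll h^{1/2}.
\]
\end{proposition}

\begin{proof}
Let $\chi\colon\mathbb R\to[0,1]$ be smooth, with support in $(0,h)$.
No implied constant below depends on $\chi$. Put
\[
f(x):=\int_x^\infty\chi(t)e^{-\kappa t}\,dt,\qquad
v_r(z):=e^{-\kappa r}\sum_{\gamma\in H\backslash\Gamma}
f\bigl(\tau(\gamma z)-r\bigr),
\]
so that $v_r=\int\chi(t)e^{-\kappa(r+t)}N_{r+t}\,dt$. We have
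\begin{equation}\label{fbounds}
0\le f\le h\,\mathbf 1_{(-\infty,h)},\qquad
|f'|\le\mathbf 1_{(0,h)}.
\end{equation}
The sum defining $v_r$ is locally finite and $f(\tau-r)$ is constant
near $C$, so $v_r(z)$ is smooth in $(r,z)$. By Lemma \ref{packing} and
(C3), the functions $v_r$, $\Delta v_r$ and each of their
$r$-derivatives are bounded on $\cX$, locally uniformly in $r\ge1$.
Hence we may differentiate them in $L^2(\cX)$. A dot will denote
$\partial_r$.

Evaluating $f$ and its derivatives at $\tau(\gamma z)-r$, and
$\Delta\tau$ at $\gamma z$, we find
\begin{gather}
\dot v_r=-e^{-\kappa r}\sum_\gamma(\kappa f+f'),\label{velocity}\\
\ddot v_r=e^{-\kappa r}\sum_\gamma(\kappa^2f+2\kappa f'+f''),\qquad
\Delta v_r=e^{-\kappa r}\sum_\gamma(f''+f'\Delta\tau).\notag
\end{gather}
The terms in $f$ and $f''$ cancel from $\ddot v_r+Lv_r$, leaving
\[
R_r:=\ddot v_r+Lv_r=e^{-\kappa r}\sum_\gamma(2\kappa-\Delta\tau)f'.
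\]
By (C3), \eqref{fbounds}, Lemma \ref{packing} and $\kappa\le1$,
\begin{equation}\label{forcing}
\|R_r\|\ll e^{-(\kappa+2)r}\|N_{r+h}-N_r\|\ll h^{1/2}e^{-r}.
\end{equation}

Consider the energy
\[
Q(r):=\|\Pi\dot v_r\|^2+\langle L\Pi v_r,\Pi v_r\rangle,
\]
in which both terms are nonnegative. At $r=1$, the bounds
\eqref{fbounds} show that $|\dot v_1|$ and $|\nabla v_1|$ are at most
$(N_{1+h}-N_1)+hN_2$. Since $L\le-\Delta$, and $\Pi$ commutes with the
nonnegative operator $-\Delta$, Lemma \ref{packing} yields
\[
Q(1)\le\|\dot v_1\|^2+\|\nabla v_1\|^2\ll h.
\]
Moreover,
\[
Q'(r)=2\langle\Pi R_r,\Pi\dot v_r\rangle\le2\|R_r\|\,Q(r)^{1/2},
\]
so the derivative of $(Q(r)+h)^{1/2}$ is at most $\|R_r\|$.
Integrating and using \eqref{forcing}, we obtain
\begin{equation}\label{energy}
\|\Pi\dot v_r\|\le(Q(1)+h)^{1/2}+\int_1^r\|R_t\|\,dt\ll h^{1/2}.
\end{equation}

Finally, fix $r$ and $h$, and let $\chi$ run through a sequence
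tending pointwise to $\mathbf 1_{(0,h)}$. Then $-(\kappa f+f')$ tends
pointwise to
$e^{-\kappa h}\mathbf 1_{(-\infty,h)}-\mathbf 1_{(-\infty,0]}$.
The level set $\{\tau=r+h\}$ is null by (C3), so \eqref{velocity}
gives
\[
\dot v_r\longrightarrow e^{-\kappa(r+h)}N_{r+h}-e^{-\kappa r}N_r
\]
almost everywhere. As $|\dot v_r|\le2N_{r+1}$, the convergence also
holds in $L^2(\cX)$. The proposition is the limit of \eqref{energy}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}
For integers $k\ge1$ and $m\ge0$, define functions on $\cX$ by
\[
D_{k,m}:=\Biggl(\sum_{i=0}^{2^m-1}
\bigl|S_{k+(i+1)2^{-m}}-S_{k+i2^{-m}}\bigr|^2\Biggr)^{1/2},
\qquad
G_k:=|S_k|+\sum_{m=0}^{4k}D_{k,m}.
\]
Proposition \ref{increment} with $h=2^{-m}$ gives $\|D_{k,m}\|\ll1$.
With $h=1$, together with $\|S_1\|\ll1$, it gives $\|S_k\|\ll k$.
Hence $\|G_k\|\ll k$, and $\sum_kG_k^2/g(k)^2$ is integrable. In
particular, almost every $z$ satisfies $G_k(z)\ll_{z,g}g(k)$ for all
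$k$. Fix such a point $z$.

If $a\in[k,k+1]$ is a multiple of $2^{-4k}$, the binary digits of
$a-k$ cut $[k,a]$ into dyadic intervals, at most one of each length
$2^{-m}$ with $0\le m\le4k$. Therefore $|S_a(z)|\le G_k(z)$.

An arbitrary $r\in[k,k+1]$ lies between two consecutive such multiples
$a<a'$. For $t\in\{a,a'\}$, Lemma \ref{packing} and $e^\kappa<4$ give
\[
|\psi_j(r)-\psi_j(t)|\le\|N_r-N_t\|\ll4^{-k}e^{2\kappa k}\le e^{\kappa k},
\]
so that $M_r(z)=M_t(z)+O_z(e^{\kappa k})$. Since
$N_a(z)\le N_r(z)\le N_{a'}(z)$, it follows that
\[
|N_r(z)-M_r(z)|\ll_ze^{\kappa k}\bigl(G_k(z)+1\bigr)
\ll_{z,g}e^{\kappa r}g(r).
\]
This proves Theorem \ref{general}.\qed

\section{Problems in \texorpdfstring{$\HH^2$}{H2}}\label{sectwo}

It remains to check (C1)--(C3) and to compute the finitely many
functions $\psi_j$. The computation is the usual separation of
variables, as in \cite{Hub,CP,Laa}.

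\subsection{The point-geodesic problem}

\subsubsection{Background theory}\label{fermi}
With Section \ref{secthree} in mind, we allow $n\in\{2,3\}$ here. Let
$C\subset\HH^n$ be a totally geodesic hypersurface with
$H\backslash C$ compact. Describe a point by its projection $q\in C$
and its signed distance $x$ from $C$. Then $\tau=|x|$, the metric is
$dx^2+\cosh^2x\,ds_C^2$, and
\[
d\mu=\cosh^{2\kappa}x\,dx\,dq,\qquad
\Delta=\partial_x^2+2\kappa\tanh x\,\partial_x+\cosh^{-2}x\,\Delta_C.
\]
Since $H$ preserves the orientation of $\HH^n$, it acts faithfully on
$C$. Thus a fundamental domain for $H$ in $C$, multiplied by
$\mathbb R$, is a fundamental domain for $H$ in $\HH^n$. The formula
for $d\mu$ now gives (C2), and $\Delta\tau=2\kappa\tanh\tau$ gives
(C3). Condition (C1) holds because $C$ has empty interior.

The function $q\mapsto u_j(q,x)+u_j(q,-x)$ is $H$-invariant, even if
$H$ exchanges the two sides of $C$. Let $\eta_j(x)$ be its integral
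over $H\backslash C$. Unfolding gives
\begin{equation}\label{psi}
\psi_j(r)=\int_0^r\eta_j(x)\cosh^{2\kappa}x\,dx.
\end{equation}
Integrating the eigenvalue equation over $H\backslash C$ removes the
term in $\Delta_C$, and so
\begin{equation}\label{ode}
\eta_j''+2\kappa\tanh x\,\eta_j'+\lambda_j\eta_j=0,\qquad
\eta_j(0)=2\hat u_j,\qquad\eta_j'(0)=0.
\end{equation}

To name the constants in dimension two, we use the connection formula
for the hypergeometric function \cite[equation 15.8.2]{DLMF}. For
fixed real $a,b,c$ with $0<a-b<1$ and $c>0$, it gives
\begin{equation}\label{hyper}
F(a,b;c;-t)=\frac{\Gamma(c)\Gamma(a-b)}{\Gamma(a)\Gamma(c-b)}\,t^{-b}
+O(t^{-a})\qquad(t\to\infty).
\end{equation}

\subsubsection{Proof of Theorem \ref{geodesic}}
Take $C=\tilde l$, $X=\cosh r$ and $U=\sinh r$, and write $s=s_j$.
Multiplying \eqref{ode} by $\cosh x$ and integrating over $[0,r]$
gives $\cosh r\,\eta_j'(r)+\lambda_j\psi_j(r)=0$. By \eqref{psi} we
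have $d\psi_j/dU=\eta_j$, so this equation reads
\[
(1+U^2)\frac{d^2\psi_j}{dU^2}+s(1-s)\psi_j=0.
\]
Its solution with value $0$ and derivative $2\hat u_j$ at $U=0$ is
\[
\psi_j=2\hat u_j\,U\,
F\Bigl(\frac s2,\frac{1-s}2;\frac32;-U^2\Bigr),
\]
as one sees by comparing power series. By \eqref{hyper} and
$U^s=X^s+O(X^{s-2})$,
\[
\psi_j(r)=A(s)\hat u_jU^s+O(U^{1-s})=A(s)\hat u_jX^s+O(X^{1/2}).
\]
Since $N(X;z,l)=N_r(z)$, Theorem \ref{general} completes the
proof.\qed

\begin{remark}
Theorem \ref{general} also covers the classical problem. Take
$C=\{w\}$ and $H$ trivial, so that $\Delta\tau=\coth\tau$ and
(C1)--(C3) hold. Put $X=2\cosh r$ and $t=(X-2)/4$. The disc of radius
$r$ about $w$ has area $4\pi t$, and the mean of $u_j$ over its
boundary is $u_j(w)F(s_j,1-s_j;1;-t)$. Hence
\begin{align*}
\psi_j(r)&=4\pi u_j(w)\,tF(s_j,1-s_j;2;-t)\\
&=\sqrt\pi\,\frac{\Gamma(s_j-\frac12)}{\Gamma(s_j+1)}u_j(w)X^{s_j}
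+O(X^{1/2}),
\end{align*}
by \eqref{hyper} if $s_j<1$, and because $F=1$ if $s_j=1$. This
recovers the two-dimensional almost-everywhere bound of
Chatzakos--Dimakis, together with the extension to cofinite groups
that they indicate in a remark in \cite{CD}.
\end{remark}

\subsection{The point-cusp problem}

\subsubsection{Background theory}
Conjugating by $\sigma_\fa$, we may suppose that $\fa=\infty$ and that
$H=\Gamma_\fa$ is generated by $z\mapsto z+1$. Let
$C=\{x+iy\mid y\ge1\}$. Shimizu's lemma \cite{Shi} states that the
lower-left entry of any $\gamma\in\Gamma$ not in $H$ has absolute
value at least $1$. Thus $\im z\cdot\im\gamma z\le1$ for such
$\gamma$, which gives (C1). Outside $C$ we have $\tau=-\log y$ and
$\Delta\tau=1$, and the area of $H\backslash\{\tau\le r\}$ is $e^r$.
These facts give (C2) and (C3).

\subsubsection{Proof of Theorem \ref{cusp}}
For $X=e^r\ge1$ we have $N(X;z,\fa)=N_r(z)$. By the eigenvalue
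equation, $\int_0^1u_j(x+iy)\,dx$ is a linear combination of $y^{s_j}$
and $y^{1-s_j}$. It is square-integrable on $[1,\infty)$ against
$y^{-2}dy$, so it equals $c_jy^{1-s_j}$ for a constant $c_j$.
Unfolding gives
\[
\psi_j(r)=c_j\int_{1/X}^\infty y^{-1-s_j}\,dy=\frac{c_j}{s_j}X^{s_j}.
\]
By Theorem \ref{general}, almost every $z$ therefore satisfies
\begin{equation}\label{cuspasym}
N(X;z,\fa)=\sum_j\frac{c_ju_j(z)}{s_j}X^{s_j}
+O_z\bigl(X^{1/2}\cL(X)\bigr).
\end{equation}
The constant eigenfunction contributes
$X/\vol(\Gamma\backslash\HH^2)$. To recognise the other terms, fix
such a $z$ and insert \eqref{cuspasym} into
\[
\cE_\fa(z,s)=s\int_0^\infty N(X;z,\fa)X^{-s-1}\,dX\qquad(\re s>1).
\]
As $N(X;z,\fa)$ vanishes for small $X$, we see that
$\cE_\fa(z,s)-\sum_jc_ju_j(z)/(s-s_j)$ extends holomorphically to
$\re s>1/2$. The residue of $\cE_\fa(z,s)$ at any $\beta\in(1/2,1)$ is
thus $\sum_{s_j=\beta}c_ju_j(z)$, and \eqref{cuspasym} is the formula
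of Theorem \ref{cusp}.\qed

\section{Point-hyperplane problem}\label{secthree}

\subsection{Background theory}
Here $\kappa=1$ and $C=\cP$. The quotient $H\backslash\cP$ has finite
area, and it has no cusp because the cocompact group $\Gamma$ contains
no parabolic element. It is therefore compact. By \S\ref{fermi},
conditions (C1)--(C3) and equations \eqref{psi}, \eqref{ode} hold.

\subsection{Proof of Theorem \ref{plane}}
Write $s=s_j$ and $X=\cosh r$. Equation \eqref{ode} is equivalent to
$(\eta_j\cosh x)''=(s-1)^2\eta_j\cosh x$, whence
$\eta_j(x)\cosh x=2\hat u_j\cosh((s-1)x)$. Using \eqref{psi},
$1<s\le2$ and $e^r=2X+O(X^{-1})$, we get
\[
\psi_j(r)=\hat u_j\int_0^r\bigl(\cosh(sx)+\cosh((2-s)x)\bigr)\,dx
=\frac{2^{s-1}}{s}\hat u_jX^s+O(X).
\]
Since $N(X;p,\cP)=N_r(p)$, the result follows from Theorem
\ref{general}.\qed

\end{document}
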